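# Shallow hitting edge sets from a single extremal choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planken and Ueckerdt proved that an $r$-uniform hypergraph whose degrees are positive and differ by a factor of at most $\mu$ has an edge set covering every vertex at least once and at most $(1+o(1))e\mu r$ times. We give a short self-contained proof by choosing one set that maximizes one quantity. It needs no local lemma, linear algebra or induction. The same device, applied to a pair of sets, gives the bound $(1+o(1))((e-1)\mu+1)\ln r$. For regular hypergraphs this shortens the proof of the recent bound $100\log r$ of Alon, Haxell, Milojević and Verstraëte and improves it to $(e+o(1))\ln r$. We show that the constant $e$ is optimal.

## 1. Introduction

Hypergraphs $H=(V,E)$ are finite and may have parallel edges. We write $E_v$ for the set of edges containing $v$, and $\delta$ and $\Delta$ for the minimum and maximum degree. We call $H$ *$\mu$-near-regular* if $\delta\ge1$ and $\Delta\le\mu\delta$.

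A set $M\subseteq E$ is *hitting* if it covers every vertex. It is *$t$-shallow* if every vertex has degree at most $t$ in $M$. Throughout, $t$ is a positive integer and $e$ is Euler's number. Let $f(r)$ be the least $t$ such that every regular $r$-uniform hypergraph of positive degree has a $t$-shallow hitting edge set.

### Known results

The main theorem of Planken and Ueckerdt is the following.

> **Theorem [6, Theorem 2.4].** Every $r$-uniform $\mu$-near-regular hypergraph has a $t$-shallow hitting edge set with $t=(1+o(1))e\mu r$, where $o(1)\to0$ as $\mu r\to\infty$.

Their explicit sufficient condition is $t!\ge e(t+1)\mu^{t+1}r^{t+3}$. For girth at least four, a much longer argument gives $t=(1+o(1))e^{1+W(2/(e\mu))}\mu\ln r$ as $r\to\infty$, where $W$ is the Lambert function [6, Theorem 2.11]. For $\mu=1$ this is about $4.32\ln r$. They also proved $f(r)\ge\lfloor\log_2(r+1)\rfloor$ and asked for the value of $f(r)$.

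Alon, Haxell, Milojević and Verstraëte [1] proved $f(r)\le2r-3$ for $r\ge3$, using the floating-variable method of Beck and Fiala [3]. By following this method with the Lovász Local Lemma [5], they proved $f(r)\le100\log r$. These are the best bounds and the simplest proofs I know of.

### New results

**Theorem 1.** *An $r$-uniform $\mu$-near-regular hypergraph has a $t$-shallow hitting edge set if*
$$t!\ \ge\ er(t+1)(\mu r)^t. \tag{1}$$

Condition (1) is weaker than the condition of [6] by a factor $\mu r^2$. Since $(e\mu r)^t/t!\le e^{e\mu r}$, it holds whenever $t\ge e\mu r+\ln(er(t+1))$. Thus $t=e\mu r+O(\ln(2\mu r))$ suffices, and Theorem 1 contains the Planken–Ueckerdt theorem at full strength.

**Theorem 2.** *An $r$-uniform $\mu$-near-regular hypergraph has a $t$-shallow hitting edge set if, for some $0<\theta<1$,*
$$(1-\theta)\,t\ \ge\ (e-1)\mu\ln(1+r/\theta)+\ln\big(er(t+1)\big). \tag{2}$$
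*In particular, $t=\lceil((e-1)\mu+1)(\ln r+2\ln\ln r)\rceil$ suffices once $r$ exceeds an absolute constant.*

As $(e-1)\mu+1\le e\mu$, this improves the girth-four bound of [6] while dropping the girth assumption. It also leads to an asymptotic answer to their question.

**Theorem 3.** $f(r)=e\ln r+O(\ln\ln r)$.

Section 2 alone is the new proof of the Planken–Ueckerdt theorem. Sections 3 and 4 prove Theorems 2 and 3. An independent appendix gives short proofs of the other three results listed in the abstract of [6].

### Comparison and credit

The proof in [6] introduces a bad event for every $t+1$ edges through a vertex. It bounds their probabilities by negative correlation, counts degrees in a dependency graph, and applies the local lemma. The proof in [1] runs an iterative linear-algebraic rounding algorithm and analyses its terminal state. For the logarithmic bound it then also applies the local lemma.

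The proofs of Theorems 1 and 2 use none of these steps and quote only elementary inequalities. Each picks a maximizer and compares it with nearby competitors. Unlike [1], they do not give an efficient algorithm, and $2r-3$ remains the better bound for small $r$.

The random experiment in Section 2 is that of [6]. Comparing numbers of partial solutions is the idea behind the proof of the local lemma and behind Rosenfeld's counting method [7, 8], where it is done by induction. Maximizing an exponentially rescaled count is a familiar device, used for example to pass to a spread family in work on sunflowers [2]. Here it supplies all the comparisons at once.

## 2. Proof of Theorem 1

Let every vertex $w$ independently choose a uniformly random edge $c(w)\in E_w$. For $S\subseteq V$, let $P(S)$ be the probability that $c(S)=\{c(w):w\in S\}$ is $t$-shallow.

**Choose $S$ to maximize $(1+1/t)^{|S|}P(S)$.** Then $P(S)>0$, because $P(\emptyset)=1$. Since $c(V)$ is always hitting, it suffices to show that $S=V$.

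Fix a vertex $u$. Let $q_u$ be the probability that $c(S)$ is $t$-shallow and $u$ has degree exactly $t$ in it. In that event there is a $t$-set $T\subseteq S$ such that all members of $T$ choose edges through $u$, and $c(S\setminus T)$ is $t$-shallow. For fixed $T$ these two conditions are independent.

By maximality, $P(S\setminus T)\le(1+1/t)^tP(S)<eP(S)$. The numbers $p_w=\Pr[u\in c(w)]\le|E_u\cap E_w|/\delta$ have sum at most $r\Delta/\delta\le\mu r$. Hence, by (1),
$$q_u\ \le\sum_{T\subseteq S,\ |T|=t}P(S\setminus T)\prod_{w\in T}p_w\ <\ eP(S)\,\frac{(\mu r)^t}{t!}\ \le\ \frac{P(S)}{r(t+1)}.$$

Suppose that some vertex $v$ is not in $S$. Adding $c(v)$ to a $t$-shallow $c(S)$ keeps it $t$-shallow unless one of the $r$ vertices of $c(v)$ already has degree $t$. Since $c(v)$ is independent of $c(S)$,
$$P(S\cup\{v\})\ \ge\ P(S)-r\max_u q_u\ >\ \frac{t}{t+1}\,P(S).$$
This contradicts the choice of $S$. ∎

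## 3. Proof of Theorem 2

We now reward a partial solution both for covering vertices and for avoiding edges. Put
$$\alpha=e^{\theta/r},\qquad \beta=1+x=(1+r/\theta)^{1/\delta},\qquad \lambda=(1+1/t)\,x.$$
Give each $M\subseteq E$ the weight $\lambda^{|M|}$. For $S\subseteq V$ and $A\subseteq E$, let $Z(S,A)$ be the total weight of the $t$-shallow sets that cover $S$ and are disjoint from $A$.

**Choose $(S,A)$ to maximize $\alpha^{|S|}\beta^{|A|}Z(S,A)$**, and write $Z=Z(S,A)$. Then $Z>0$, because $Z(\emptyset,\emptyset)\ge1$. It suffices to show that $S=V$.

**Step 1. Among the sets counted by $Z$, those in which a given vertex $u$ has degree $t$ have total weight less than $Z/(r(t+1))$.**

Let $j=|E_u\setminus A|\le\mu\delta$. For such a set $M$, there are at most $\binom jt$ possibilities for $F=M\cap E_u$. The edges of $F$ cover a set $V(F)$ of at most $rt$ vertices. The remainder $M\setminus F$ is counted by $Z(S\setminus V(F),A\cup E_u)$, which is at most $\alpha^{rt}\beta^{-j}Z$ by maximality.

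We have $\lambda^t<ex^t$. The binomial theorem and Bernoulli's inequality give $\binom jt(ex)^t\le(1+ex)^j\le\beta^{ej}$. So the weight in question is at most
$$\binom jt\lambda^t\alpha^{rt}\beta^{-j}Z\ <\ e^{1-(1-\theta)t}\beta^{(e-1)j}Z\ \le\ e^{1-(1-\theta)t}(1+r/\theta)^{(e-1)\mu}Z\ \le\ \frac{Z}{r(t+1)},$$
where the last inequality is (2).

**Step 2. $A=\emptyset$.**

Suppose $a\in A$. Apply Step 1 to the $r$ vertices of $a$. It shows that the sets $M$ counted by $Z$ for which $M\cup\{a\}$ is still $t$-shallow have total weight greater than $\frac t{t+1}Z$. Now $Z(S,A\setminus\{a\})$ counts these sets $M\cup\{a\}$ in addition to all the sets counted by $Z$. Therefore
$$Z(S,A\setminus\{a\})\ >\ Z+\lambda\,\frac t{t+1}\,Z\ =\ \beta Z,$$
contradicting maximality.

**Step 3. $S=V$.**

Suppose $v\notin S$. Every edge set either covers $v$ or is disjoint from $E_v$. Using $A=\emptyset$, maximality and $\alpha>1+\theta/r$, we get
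$$Z=Z(S\cup\{v\},\emptyset)+Z(S,E_v)\ \le\ (\alpha^{-1}+\beta^{-\delta})Z\ <\ \Big(\frac r{r+\theta}+\frac\theta{r+\theta}\Big)Z=Z.$$
This contradiction proves that (2) is sufficient.

For the last assertion of the theorem, put $b=(e-1)\mu+1$, $\theta=1/\ln r$ and $t=\lceil b(\ln r+2\ln\ln r)\rceil$. The left side of (2) is $b(\ln r+2\ln\ln r+O(1))$, and the right side is $b(\ln r+\ln\ln r+O(1))$. The implied constants are absolute, so (2) holds for all large $r$. ∎

## 4. Proof of Theorem 3

The upper bound is Theorem 2 with $\mu=1$. For the lower bound we use a first-moment construction in the style of Erdős [4]. Let $r$ be large and put
$$s=\lfloor e(\ln r-4\ln\ln r)\rfloor,\qquad d=s^2,\qquad m=s^3,\qquad k=\lceil s^2/e\rceil.$$

Take $r$ independent uniformly random ordered partitions of $[m]$ into $s$ blocks of size $d$. The vertices of $H$ are the $rs$ blocks, regarded as distinct. Each $i\in[m]$ gives an edge, consisting of the $r$ blocks that contain $i$. Thus $H$ is $r$-uniform, $r$-partite and $d$-regular. A block $B$ has degree $|B\cap M|$ in the edge set $M\subseteq[m]$.

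Let $p_j=\binom kj\binom{m-k}{d-j}/\binom md$ be the probability that a uniformly random $d$-subset of $[m]$ meets a fixed $k$-set in exactly $j$ points. Since $k/(m-d)=1/(es)+O(s^{-2})$,
$$p_0\ \ge\ \Big(1-\frac k{m-d}\Big)^d=\Omega(e^{-s/e}).$$
Also $(k-s)(d-s)/m\ge(s/e)(1-e/s)(1-1/s)$, so Stirling's formula gives
$$\frac{p_s}{p_0}\ \ge\ \frac1{s!}\Big(\frac{(k-s)(d-s)}m\Big)^s=\Omega\Big(\frac{(s/e)^s}{s!}\Big)=\Omega(s^{-1/2}).$$
Let $\rho=\min(p_0,p_s)$. As $e^{-s/e}\ge(\ln r)^4/r$, we have $r\rho=\Omega((\ln r)^{7/2})$. This exceeds $m$ for large $r$.

Fix $M\subseteq[m]$ and consider the first block of one partition. If $|M|\le k$, this block misses $M$ with probability at least $p_0$. If $|M|\ge k$, it contains at least $s$ points of $M$ with probability at least $p_s$. The partitions are independent, so $M$ is hitting and $(s-1)$-shallow with probability at most $(1-\rho)^r\le e^{-m}$.

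Hence such an $M$ exists with probability at most $(2/e)^m=o(1)$, and $f(r)\ge s$. ∎

Parallel edges occur in this construction with probability at most $m^2s^{-r}=o(1)$. So Theorem 3 also holds if they are forbidden.

## Appendix. The other three results of [6]

The first is [6, Theorem 3.3], here without its factor $1-o_t(1)$. The standard deletion method replaces the local lemma.

**Proposition 4.** *An $r$-uniform $\mu$-near-regular hypergraph with $n$ vertices and $\Delta\ge t$ has a $t$-shallow edge set of size at least $nt/(e\mu r^{1+1/t})$.*

*Proof.* Keep each edge independently with probability $p=(t!/r)^{1/t}/\Delta\le1$. There are at most $|E|r\Delta^t/(t+1)!$ sets of $t+1$ edges with a common vertex. Delete one edge from each such set that was kept entirely. The result is $t$-shallow, and its expected size is at least
$$p|E|\Big(1-\frac{r(p\Delta)^t}{(t+1)!}\Big)=\frac t{t+1}\,p|E|.$$
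Now use $|E|\ge n\delta/r$ and $t!\ge((t+1)/e)^t$. ∎

The remaining two results concern codegrees. Part (a) below is [6, Theorem 4.3]. Part (b) is proved in [6, Theorem 4.14] with $D+1$ in place of $D$. The value $D$ is exact, by the construction in [6, Theorem 4.9].

**Proposition 5.** *Let $r,t\ge2$ and $D=\lceil n/((r-1)t+1)\rceil$. An $r$-uniform hypergraph has a $t$-shallow hitting edge set in each of these cases.*

*(a) It has $n\ge r$ vertices, and any $r-1$ vertices are completed to an edge by at least $D$ vertices.*

*(b) It is $r$-partite with parts $V_1,\dots,V_r$ of size $n$, and any $r-1$ vertices from distinct parts are completed to an edge by at least $D$ vertices.*

The excess bound and the edge exchange used below come from [6]. The simplification is to maximize $|M|$, without requiring the parts to be covered equally.

*Proof.* We allow $M$ to repeat edges, since repetitions can be discarded at the end. Put $h=(t-1)D$, so that $n+h\le rtD$. Call a vertex *heavy* if its degree in $M$ is at least $2$. The *excess* of a vertex set $U$ is the sum of $\deg_M(v)-1$ over its heavy vertices. For $t$-shallow $M$ we have two facts.

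1. If $U$ has excess less than $h$, then fewer than $D$ of its vertices have degree $t$.
2. If $U$ has excess $h$, then its heavy vertices have total degree at least $\frac t{t-1}h=tD$.

**(a)** Suppose there is no $t$-shallow hitting set. Call $M$ *admissible* if it is $t$-shallow and $V$ has excess at most $h$.

An admissible set with excess less than $h$ can be extended as follows. Take $r-1$ vertices of smallest degree. They have degree less than $t$, by Fact 1 and $D\le n-r+1$. By Fact 1 again, they are completed to an edge by a vertex of degree less than $t$. Add this edge. The result is $t$-shallow, so some vertex is still uncovered. Hence the $r-1$ chosen vertices were all uncovered, and the excess rose by at most $1$.

A largest admissible $M$ therefore has excess $h$. The excess equals $r|M|$ minus the number of covered vertices, so $r|M|<n+h\le rtD$. By Fact 2, some edge of $M$ has two heavy vertices. Deleting it lowers the excess by at least $2$. We can then extend twice, contradicting maximality.

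**(b)** The excess $x_i$ of $V_i$ equals $|M|$ minus the number of covered vertices in $V_i$. Call $M$ *admissible* if it is $t$-shallow and $x_i\le h$ for all $i$.

An admissible set of size less than $n+h$ with $x_i<h$ can be *extended at $i$* as follows. In each part $V_j$ with $j\ne i$, take a vertex of smallest degree. Either this vertex is uncovered, or $V_j$ is fully covered. In the latter case $x_j<h$, so the vertex has degree less than $t$, by Fact 1 and $D\le n$. By Fact 1, a vertex of $V_i$ of degree less than $t$ completes the chosen vertices to an edge. Adding this edge preserves admissibility. It leaves $x_j$ unchanged whenever $j\ne i$ and $V_j$ had an uncovered vertex.

Take a largest admissible $M$. If $|M|\ge n+h$, then $M$ is hitting. Otherwise maximality gives $x_i=h$ for all $i$, so every part has an uncovered vertex. Since $|M|<n+h\le rtD$, Fact 2 gives an edge of $M$ with heavy vertices in two parts $V_i$ and $V_j$. Delete it, which lowers both $x_i$ and $x_j$. Then extend at $i$, which leaves $x_j<h$, and extend at $j$. This contradicts maximality. ∎
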